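# Intrinsic energy is a loop Schur function for all Kirillov–Reshetikhin crystals of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Pylyavskyy proved that the intrinsic energy of a tensor product of one-row Kirillov–Reshetikhin crystals is the tropicalization of a loop Schur function. We prove this for any number of rectangles of arbitrary heights and widths, and we give an explicit positive monomial expansion. This solves a problem posed by Frieden. The same method gives piecewise-linear formulas for all the partitions in the rigged configuration of an element of any such tensor product. In the one-row case we deduce the conjecture of Lam, Pylyavskyy and Sakamoto.

## 1. Introduction

Fix $n\ge2$. For $1\le k<n$ and $s\ge1$, the Kirillov–Reshetikhin crystal $B^{k,s}$ of type $A_{n-1}^{(1)}$ consists of the semistandard tableaux with $k$ rows, $s$ columns and entries in $[1,n]$. We call $k$ its *height*.

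Write $b\cdot c$ for the plactic product. For $b\in B^{k,s}$ and $c\in B^{k',s'}$, the combinatorial $R$-matrix and the local energy have the following descriptions [Sh, SW].

* $R(b\otimes c)=c'\otimes b'$, where $(c',b')\in B^{k',s'}\times B^{k,s}$ is the unique pair with $c'\cdot b'=b\cdot c$.
* $H(b\otimes c)$ is the number of cells of $b\cdot c$ below row $\max(k,k')$.

This is the normalization of [LP], also called coenergy. The *intrinsic energy* of $b=b_1\otimes\cdots\otimes b_m$, where $b_i\in B^{k_i,s_i}$, is
$$D(b)=\sum_{i<j}H\big(b_i^{(j)}\otimes b_j\big).$$
Here $b_i^{(j)}$ is the result of moving $b_i$ to the right past $b_{i+1},\dots,b_{j-1}$ using $R$.

### Previous results

* Lam and Pylyavskyy [LP] proved that if **all $k_i=1$**, then $D$ is the tropicalization of the loop Schur function of shape $(n-1)(m-1,\dots,2,1)$. Brubaker, Frieden, Pylyavskyy and Scrimshaw [BFPS] gave further positive formulas in this case.
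* Frieden [F1] lifted $R$ to a subtraction-free birational map for arbitrary rectangles. He showed that for **$m=2$** the energy is the tropicalization of a minor. Composing his maps expresses $D$ by a nested subtraction-free rational expression. He asked for a lift of $D$ for more than two rectangles that generalizes both his minor and the staircase loop Schur function [F1, §1.5].
* Lam, Pylyavskyy and Sakamoto [LPS] conjectured, for one-row factors, a formula for the partitions $\nu^{(1)},\dots,\nu^{(n-1)}$ of the rigged configuration in terms of cylindric loop Schur functions. They proved it for **$\nu^{(1)}$**. Scrimshaw [Sc] checked the case $m=1$. The full conjecture motivated [F1] and is left open there.

To my knowledge these are the best earlier results on both questions.

### What is new

Theorem 1 expresses $D$, for all $m$, $k_i$ and $s_i$, as the tropicalization of a single loop Schur function, and expands that function positively in monomials. It contains the Lam–Pylyavskyy theorem and Frieden's two-factor formula. Theorem 2 computes all the $\nu^{(h)}$ for arbitrary rectangles and proves the conjecture of [LPS]. Both rest on Theorem 3, a positive formula for every minor of the loop group matrix of a rectangle.

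Besides the descriptions of $R$ and $H$ above, the proofs use the Lindström–Gessel–Viennot (LGV) lemma, Greene's theorem and, for Theorem 2 only, a theorem of Sakamoto. The part of Frieden's theory that we need is reproved.

## 2. Statements

Put $L_k=[k+1,n]$, $F_k=[1,n-k]$ and $a_+=\max(a,0)$. The minor with rows $I$ and columns $J$ is $\Delta_{I,J}$. When one height $k$ is fixed, we write $\ell=n-k$, $L=L_k$ and $F=F_k$.

### 2.1 The matrix of a rectangle

An *array of height $k$* is a collection $X=(X_{a,r})$ of nonzero elements of a field, indexed by $1\le a\le k$ and $a\le r\le a+\ell$. We set $X_{a,r}=1$ for other $r$. The array is *balanced* if all row products $\prod_rX_{a,r}$ have a common value $t=t_X$.

Tropically, $X_{a,r}$ stands for the number $x_{a,r}(b)$ of letters $r$ in row $a$ of $b\in B^{k,s}$, and $t$ stands for $s$. Tropicalization replaces $(+,\times,\div)$ by $(\min,+,-)$.

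With $E_{i,j}$ the $n\times n$ matrix units, let
$$M_a=\sum_{r=1}^nX_{a,r}E_{r,r}+\sum_{a<r\le a+\ell}E_{r,r-1},\qquad A=A_X=M_k\cdots M_1 .$$

This is the path matrix of the following planar network. Wires $1,\dots,n$ run from sources on the left to sinks on the right, through layers $k,k-1,\dots,1$. In layer $a$, wire $r$ has a marked edge $(a,r)$ of weight $X_{a,r}$. For $a<r\le a+\ell$, a *step* edge goes from the tail of $(a,r)$ to the head of $(a,r-1)$. On each wire, unmarked edges separate the marked edges from each other and from the source and sink. All edges other than marked edges have weight $1$. Every vertex has degree at most $3$.

A *family* $P:I\to J$ is a set of vertex-disjoint paths from the sources $I$ to the sinks $J$. By LGV, $\Delta_{I,J}(A)=\sum_P\operatorname{wt}(P)$.

We have $A_{r+k,r}=1$, and $A_{i,j}=0$ for $i-j>k$. Thus $A_{L,F}$ is unitriangular. For balanced $X$, define
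$$\theta=\theta_X=(-1)^{\ell-1}t,\qquad S=A-A_{*,F}A_{L,F}^{-1}A_{L,*},\qquad g_X(z)=A-\frac z\theta\,S .$$
This is Frieden's matrix [F1], written in network coordinates. For $k=1$ it is the whirl matrix $M_1+zE_{1,n}$. For $n=3$ and $k=2$ it is
$$\begin{pmatrix}X_{11}&z&zX_{11}/X_{22}\\X_{22}&X_{22}X_{12}&z\\1&X_{12}&X_{23}\end{pmatrix}.$$

### 2.2 The loop Schur function

The *unfolding* of an $n\times n$ polynomial matrix $G(z)$ is the $\mathbb Z\times\mathbb Z$ matrix determined by
$$\tilde G_{i+n,j+n}=\tilde G_{i,j},\qquad \tilde G_{i,j-dn}=[z^d]\,G_{i,j}\quad(i,j\in[1,n],\ d\in\mathbb Z).$$
Unfolding respects products. We say $G$ has *order at most $N$* if $\tilde G_{i,j}=0$ unless $0\le i-j\le N$. It is *monic of order $N$* if moreover $\tilde G_{i,i-N}=1$ for all $i$.

Let $X_1,\dots,X_m$ be balanced arrays of heights $k_1,\dots,k_m$, with row products $t_1,\dots,t_m$. By Lemma 4 below, $G=g_{X_1}\cdots g_{X_m}$ is monic of order $N=\sum k_i$. Define
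$$e_q^{(r)}=\tilde G_{r,\,r-N+q},\qquad s_\kappa(G)=\det\big(e^{(1-j)}_{\kappa'_i-i+j}\big)_{i,j=1}^{\kappa_1}.$$
If all $k_i=1$, the $e_q^{(r)}$ are the loop elementary symmetric functions. In that case $s_\kappa(G)$ is the loop Schur function $s^{(0)}_\kappa$ of [LP], by the Jacobi–Trudi formula.

Sort the heights as $h_1\ge\dots\ge h_m$. **From now on $\kappa$ is the partition that has $h_{d+1}$ parts equal to $\sum_{i\le d}(n-h_i)$, for each $d=1,\dots,m-1$.**

### 2.3 Exchange pairs

Fix a height $k$ and $1\le h<n$. Let $I,J\subset[1,n]$ have size $n-h$. For $0\le d\le\min(|J\setminus F|,|F\setminus J|)$, let $\alpha$ consist of the $d$ largest elements of $J\setminus F$, and let $\beta$ consist of the $d$ smallest elements of $F\setminus J$.

The symmetric difference of the edge sets of two families is a disjoint union of cycles and paths, because all degrees are at most $3$. We call the paths *strands*. A *cap* is a strand with both ends at sinks.

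A **$d$-exchange pair from $I$ to $J$** is a pair of families
$$P:I\to(J\setminus\alpha)\cup\beta,\qquad Q:L\to(F\setminus\beta)\cup\alpha$$
such that no cap of $P\triangle Q$ has an end in $\alpha\cup\beta$. Define a matrix indexed by $(n-h)$-subsets by
$$T_X^h(u)_{I,J}=t^{-(k-h)_+}\sum_d\ \sum_{(P,Q)}(u/t)^d\operatorname{wt}(P)\operatorname{wt}(Q),$$
where the inner sum is over the $d$-exchange pairs from $I$ to $J$.

Its tropicalization at $b\in B^{k,s}$, with $q$ in place of $u$, is
$$\tau_b(I,J;q)=\min_{d,\,(P,Q)}\big\{x(P)+x(Q)+d(q-s)-(k-h)_+s\big\}.$$
Here $x(P)$ is the sum of $x_{a,r}(b)$ over the marked edges of $P$, and an empty minimum is $+\infty$.

Finally, put
$$\sigma_i=\Big(T^{k_i}_{X_i}(t_i)\,T^{k_i}_{X_{i+1}}(t_i)\cdots T^{k_i}_{X_m}(t_i)\Big)_{L_{k_i},F_{k_i}}.$$

### 2.4 The theorems

**Theorem 1.** *For any heights $k_1,\dots,k_m$,*
$$s_\kappa(G)=\sigma_1\sigma_2\cdots\sigma_{m-1}.\tag{1}$$
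*In particular, $s_\kappa(G)$ is a Laurent polynomial with nonnegative integer coefficients in the independent variables $t_i$ and $(X_i)_{a,r}$, $r>a$. Its tropicalization is the intrinsic energy on $B^{k_1,s_1}\otimes\cdots\otimes B^{k_m,s_m}$. Explicitly,*
$$D(b)=\sum_{i=1}^{m-1}\ \min\ \sum_{j=i}^m\tau_{b_j}(I_{j-1},I_j;s_i),\tag{2}$$
*where the $i$-th minimum is over sequences of $(n-k_i)$-subsets $I_{i-1},\dots,I_m$ with $I_{i-1}=L_{k_i}$ and $I_m=F_{k_i}$.*

If all $k_i=1$, then $\kappa=(n-1)(m-1,\dots,1)$ and we recover [LP]. If $m=2$ and $h=\max(k_1,k_2)$, the definition of $s_\kappa$ gives Frieden's minor:
$$s_\kappa(G)=\Delta_{L_h,F_h}(A_{X_1}A_{X_2}).\tag{3}$$

By (2), $D$ is a minimum of linear forms in the row multiplicities, and the set of forms depends only on $n$ and the heights. Hence **$D$ is concave and homogeneous**. In particular $D(b+b')\ge D(b)+D(b')$, where $b$ and $b'$ have the same sequence of heights and $b+b'$ is formed by merging corresponding rows.

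One cannot obtain Theorem 1 by cutting the rectangles into rows and substituting these into $s_\kappa^{(0)}$. Let $n=3$ and let $c$ be the column with entries $1,2$. Then $c\otimes1\otimes2\otimes1$ and $2\otimes1\otimes1\otimes c$ have the same $\kappa$ and the same sequence of rows in reading order, but their energies are $2$ and $1$.

For the next theorem, let $\nu^{(1)},\dots,\nu^{(n-1)}$ be the partitions of the rigged configuration of $b$ under the Kirillov–Schilling–Shimozono bijection. We use the bijection as in [LPS], where $b$ is written in the opposite order, $b_m\otimes\cdots\otimes b_1$.

Let $p=n-h$. An *$h$-cylindric tableau* is a semistandard tableau $\mathsf T$ with entries in $[1,m]$ such that:

* its shape $\lambda$ has at most $p$ columns and $\lambda'_1-\lambda'_p\le h$;
* $\mathsf T(a,p)\le\mathsf T(a+h,1)$ whenever $a\ge 1$ and $(a+h,1)\in\lambda$.

For $d\ge0$, let $\lambda(h,d)$ be the shape with column lengths
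$$\lambda(h,d)'_c=\Big(m-d-h\Big\lfloor\frac{c+d-1}p\Big\rfloor\Big)_+\qquad(1\le c\le p).$$
Thus $\lambda(h,0)=(p^m)$. Each later shape arises by removing the ribbon formed by the first $n$ cells of the rim, starting at the bottom left, or the whole rim if it is shorter.

**Theorem 2.** *Let $1\le h<n$.*

*(a) For arbitrary rectangles and every integer $q\ge1$,*
$$\sum_d\min(q,\nu_d^{(h)})=\min\Big\{\sum_{j=1}^m\tau_{b_j}(I_{j-1},I_j;q)+q\,\big|I_m\cap[1,h]\big|\Big\},$$
*where the minimum is over sequences of $(n-h)$-subsets with $I_0=L_h$.*

*(b) Suppose all $k_i=1$. Let $x_i^{(r+i-1)}$ be the number of letters $r$ in $b_i$, with upper indices taken modulo $n$. Put*
$$\Theta_d=\min_{\mathsf T}\sum_{(a,c)\in\lambda(h,d)}x^{(a-c)}_{\mathsf T(a,c)},$$
*where $\mathsf T$ ranges over the $h$-cylindric tableaux of shape $\lambda(h,d)$. Then*
$$\nu^{(h)}_d=\Theta_{d-1}-\Theta_d\qquad(d\ge1).$$

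The number $\Theta_d$ is the tropicalized cylindric loop Schur function of shape $\lambda(h,d)$, so (b) is the formula conjectured in [LPS].

**Theorem 3.** *Let $X$ be balanced of height $k$, let $1\le h<n$, and let $|I|=|J|=n-h$. Then*
$$\Delta_{I,J}(g_X(z))=\big(t+(-1)^{n-k}z\big)^{(k-h)_+}\;T^h_X\big((-1)^{n-h-1}z\big)_{I,J}.$$

## 3. Basic properties of $g_X$

For $1\le a<k$ and $0\le i<\ell$, put
$$\omega_{a,i}=\prod_{j=0}^i\frac{X_{a,a+j}}{X_{a+1,a+1+j}}.$$
For $G$ monic of order $N$, put $W(G)=\sum_{i=1}^n\tilde G_{i,i-N+1}$. Multiplying unfoldings shows that $W(GG')=W(G)+W(G')$ for monic $G$ and $G'$.

**Lemma 4.** *The matrix $g_X$ is monic of order $k$. Its rows in $L$ and its columns in $F$ do not depend on $z$. The row space of $g_X(\theta)$ is that of $A_{L,*}$. Moreover,*
$$\det g_X(z)=(t+(-1)^\ell z)^k,$$
$$W(g_X)=X_{k,k}+X_{1,1+\ell}+\sum_{a=1}^k\sum_{0<i<\ell}X_{a,a+i}+\sum_{a=1}^{k-1}\sum_{i=0}^{\ell-1}\omega_{a,i}.\tag{4}$$

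*Proof.* The matrix $S$ vanishes in rows $L$ and in columns $F$. Its remaining block, in rows $[1,k]$ and columns $[\ell+1,n]$, is the Schur complement of $A_{L,F}$ in $A$. Passing from $A$ to $g_X$ multiplies this Schur complement by $1-z/\theta$. Since $\det A=t^k$, this gives the determinant. The row space statement follows from $g_X(\theta)=A_{*,F}A_{L,F}^{-1}A_{L,*}$.

The Schur complement is the inverse of the $k\times k$ matrix
$$C_{a,a'}=(A^{-1})_{\ell+a,a'}=(M_1^{-1}\cdots M_k^{-1})_{\ell+a,a'}.$$
The matrix $M_a^{-1}$ is lower triangular and is the identity outside $[a,a+\ell]$. For $a\le j\le i\le a+\ell$, its $(i,j)$ entry is $(-1)^{i-j}/(X_{a,j}\cdots X_{a,i})$.

Follow the index $\ell+a$ through the product. It is unchanged before $M_a^{-1}$, and it never falls below $a$. It ends at $a$ only if it reaches $a$ in $M_a^{-1}$. It ends at $a+1$ only if it equals $a+1$ after $M_{a+1}^{-1}$. So $C$ is upper triangular, with
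$$C_{a,a}=\frac{(-1)^\ell}t,\qquad C_{a,a+1}=\frac{(-1)^{\ell-1}}t\sum_i\omega_{a,i}.$$
Therefore the nonzero block of $-S/\theta$ is upper unitriangular, with superdiagonal entries $\sum_i\omega_{a,i}$. In the unfolding, its $(a,a')$ entry lies on the diagonal $i-j=k+a-a'$. This proves that $g_X$ is monic of order $k$, and it gives the last sum in (4).

The other terms of $W(g_X)$ are the entries $A_{r+k-1,r}$ for $1\le r\le\ell+1$. They count paths that step in all layers but one. They equal $X_{k,k}$ for $r=1$, $\sum_aX_{a,a+r-1}$ for $1<r\le\ell$, and $X_{1,1+\ell}$ for $r=\ell+1$. ∎

**Mirror symmetry.** Put
$$M^\#_{i,j}=M_{n+1-j,n+1-i},\qquad X^\#_{a,r}=X_{k+1-a,n+1-r},\qquad I^\#=n+1-I.$$
The operation $\#$ reverses matrix products, and $L^\#=F$. Hence $A_{X^\#}=A_X^\#$ and $g_{X^\#}=g_X^\#$.

On rectangular tableaux, $\#$ is rotation by $180^\circ$ followed by $r\mapsto n+1-r$. It is induced by reversing and complementing words, which is a shape-preserving anti-automorphism of the plactic monoid.

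## 4. Proof of Theorem 3

We use path switching, as in the theory of Temperley–Lieb immanants [RS].

Put $p=n-h$ and $\zeta=-z/\theta=(-1)^\ell z/t$. Then $g_X=(1+\zeta)A-\zeta A_{*,F}A_{L,F}^{-1}A_{L,*}$. Since $\det A_{L,F}=1$,
$$\Delta_{I,J}(g_X)=\det\begin{pmatrix}(1+\zeta)A_{I,J}&\zeta A_{I,F}\\A_{L,J}&A_{L,F}\end{pmatrix}.$$

**Step 1: expansion.** Each $j\in J\cap F$ labels two columns. Column operations of determinant one turn them into $\binom{A_{I,j}}0$ and $\binom0{A_{L,j}}$.

The other labels form the set $\Sigma=\Sigma^-\sqcup\Sigma^+$, where $\Sigma^-=F\setminus J$ and $\Sigma^+=J\setminus F$. All of $\Sigma^-$ precedes all of $\Sigma^+$. Let $\operatorname{pos}(j)$ be the position of $j$ in $\Sigma$. Put $w_j=\zeta$ on $\Sigma^-$ and $w_j=1+\zeta$ on $\Sigma^+$.

Sort the columns by label and take the Laplace expansion along the first $p$ rows. A doubled label occupies two adjacent positions, so it does not affect the parity of the other positions. By LGV,
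$$\Delta_{I,J}(g_X)=\varepsilon\sum_{(P,Q)}\operatorname{wt}(P)\operatorname{wt}(Q)\prod_{j\in K\cap\Sigma}(-1)^{\operatorname{pos}(j)}w_j.\tag{5}$$
The sum is over families $P:I\to K$ and $Q:L\to K'$ with $K\cup K'=J\cup F$ and $K\cap K'=J\cap F$. The terms with $K=J$ have positive sign, so $\varepsilon=\prod_{j\in\Sigma^+}(-1)^{\operatorname{pos}(j)}$.

**Step 2: switching.** The ends of the strands of $P\triangle Q$ are the sources in $I\triangle L$ and the sinks in $\Sigma$. Call an end *red* if it belongs to $P$, and *blue* otherwise.

Orient $P\setminus Q$ forwards and $Q\setminus P$ backwards. Conservation of flow shows that each strand is then consistently oriented. Hence a strand joining a source to a sink has ends of the same colour, while a cap has ends of different colours. By planarity, the elements of $\Sigma$ between the ends of a cap are paired with each other by caps. So the two ends of a cap have positions of opposite parity.

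For a cap $\gamma$, replace $(P,Q)$ by $(P\triangle\gamma,Q\triangle\gamma)$. The results are again $0$–$1$ flows. They are families, because the network is acyclic and has degrees at most $3$. This switch preserves the sources, the total weight and $P\triangle Q$. It exchanges the colours of the ends of $\gamma$.

Group the terms of (5) into classes under switching caps. A class containing a cap with both ends in $\Sigma^-$, or both in $\Sigma^+$, sums to zero.

In any other class, every cap joins $\Sigma^-$ to $\Sigma^+$. Choose as representative the pair in which every cap has its red end in $\Sigma^+$. Summing over the class replaces the factor $1+\zeta$ of each such end by $(1+\zeta)-\zeta=1$.

**Step 3: the surviving classes.** Suppose a representative has $c$ caps. They occupy the last $c$ elements of $\Sigma^-$ and the first $c$ elements of $\Sigma^+$. Put $f=|\Sigma^-|-c$ and $e=|\Sigma^+|-c$, so that $e-f=p-\ell=k-h$.

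The remaining $f+e$ elements of $\Sigma$ are joined to sources. The red sources lie in $I\setminus L\subset[1,k]$, so they precede the blue sources, which lie in $L$. By planarity, the red sinks come first among these $f+e$ sinks. There are $|\Sigma^+|=e+c$ red sinks in all, so exactly $e$ of these $f+e$ sinks are red.

Let $d=\min(e,f)$. It follows that the red elements of $\Sigma^-$ are its first $d$, and the blue elements of $\Sigma^+$ are its last $d$. None of these lies on a cap. So the representative is a $d$-exchange pair.

Conversely, in a $d$-exchange pair every cap joins a blue sink in $\Sigma^-$ to a red sink in $\Sigma^+$. So it is the representative of a surviving class.

There are $(e-f)_+$ uncapped red sinks in $\Sigma^+$. The colouring differs from that for $K=J$ at the first $d$ and last $d$ positions of $\Sigma$, which gives the sign $(-1)^{d(|\Sigma|+1)}$. Since $|\Sigma|\equiv p+\ell\pmod 2$, the class contributes $\operatorname{wt}(P)\operatorname{wt}(Q)$ times
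$$(-1)^{d(p+\ell+1)}\zeta^d(1+\zeta)^{(k-h)_+}=\Big(\frac{(-1)^{p-1}z}t\Big)^d\Big(\frac{t+(-1)^\ell z}t\Big)^{(k-h)_+}.$$
This proves Theorem 3. ∎

Let $\rho(X)$ be the row vector $(\Delta_{L,J}(A_X))_{|J|=\ell}$. Note that $\rho(X)_F=1$. Theorem 3, Lemma 4 and mirror symmetry give
$$T_X^k(u)_{L,J}=\rho(X)_J,\qquad T^k_X(u)_{I,F}=\Delta_{I,F}(A_X),\qquad T^h_{X^\#}(u)_{I,J}=T^h_X(u)_{J^\#,I^\#}.\tag{6}$$
In particular, $\sigma_m=1$.

## 5. Proof of the factorization (1)

We compute $s_\kappa(G)$ from the kernel of $\tilde G$. For one-row factors this is akin to the ratio of alternants formula in [F2].

Both sides of (1) are Laurent polynomials, so we may take the variables to be independent. Write $g_i=g_{X_i}$ and $\theta_i=\theta_{X_i}$. The $\theta_i$ are then distinct.

**Step 1: passing to the kernel.** Let $w=\kappa_1$. By definition, $s_\kappa(G)$ is the minor of $\tilde G$ with rows $[1-w,0]$ and columns $\{1-N+\kappa'_i-i:1\le i\le w\}$. The complement of this column set in $[1-w-N,0]$ is
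$$\Omega=\{j-N-\kappa_j:1\le j\le N\}=\{1-a-dn:\ 0\le d<m,\ 1\le a\le h_{d+1}\}.$$

The rows $[1-w,0]$ of $\tilde G$ are supported on the columns $[1-w-N,0]$. The first $w$ of these columns form a unitriangular matrix. Suppose $f$ is a $\mathbb Z\times N$ matrix with $\tilde Gf=0$ and $\det f_{[1-N,0]}=1$, where a subscript selects rows. The duality between the maximal minors of a matrix and those of its kernel then gives
$$s_\kappa(G)=(-1)^{|\kappa|}\det f_\Omega.\tag{7}$$

**Step 2: constructing $f$.** To a column vector $\phi$ and a nonzero scalar $\vartheta$, attach the sequence whose value at $r-n-dn$ is $\vartheta^d\phi_r$, for $r\in[1,n]$ and $d\in\mathbb Z$. The unfolding of any polynomial matrix $M(z)$ sends this sequence to the one attached to $(M(\vartheta)\phi,\vartheta)$.

Let $\Psi_i$ be the $n\times k_i$ matrix whose columns span $\ker g_i(\theta_i)$ and whose last $k_i$ rows form the identity. It exists by Lemma 4. Put
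$$Y_i=g_{i+1}(\theta_i)\cdots g_m(\theta_i),\qquad\Phi_i=Y_i^{-1}\Psi_i.$$
Let the $i$-th block of columns of $f$ consist of the sequences attached to $\theta_i$ and the columns of $\Phi_i$. Then $\tilde Gf=0$.

We claim that $\det f_{[1-N,0]}=1$. For $1-N\le j\le-k_m$, replace row $j$ by row $j+k_m$ of $\tilde g_mf$. This is a unitriangular row operation, because $g_m$ is monic. The new rows vanish on the last block of columns. On the other blocks they form the corresponding matrix for $g_1\cdots g_{m-1}$. The last $k_m$ rows of the last block form the identity. The claim follows by induction on $m$.

**Step 3: evaluating $\det f_\Omega$.** In block $i$, row $1-a-dn$ of $f$ is $\theta_i^d$ times row $n+1-a$ of $\Phi_i$. Call $a$ the *type* of this row. The number of rows of type $a$ in $\Omega$ is $\#\{i:k_i\ge a\}$.

Take the Laplace expansion along the column blocks. In a nonzero term, the $k_i$ rows assigned to block $i$ have distinct types. There are $m$ rows of type $1$, so every block receives one. Then every block with $k_i\ge2$ must receive a row of type $2$, and so on. Thus block $i$ receives the types $1,\dots,k_i$. Consequently
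$$\det f_\Omega=C_0\prod_i\varphi_i,$$
where $\varphi_i$ is the minor in the last $k_i$ rows of $\Phi_i$, and $C_0$ does not depend on the $\Phi_i$.

To find $C_0$, replace each $\Phi_i$ by $\binom0{\mathrm{Id}}$, so that each column is also supported on one type. The columns come in blocks of sizes $k_1,\dots,k_m$, and the rows in blocks of sizes $h_m,\dots,h_1$. Types decrease within each block. Stably sorting both rows and columns by decreasing type produces a block diagonal matrix of Vandermonde matrices with decreasing powers.

In this sort, a block of size $k$ preceding one of size $k'$ contributes
$$\iota(k,k')=\#\{(a,a'):1\le a\le k,\ a<a'\le k'\}$$
inversions. We have $\iota(k,k')+\iota(k',k)=kk'-\min(k,k')$. With $k_{ij}=\min(k_i,k_j)$, this gives
$$C_0=\prod_{i<j}(\theta_i-\theta_j)^{k_{ij}}\prod_{i<j,\ k_i>k_j}(-1)^{(k_i-1)k_j}.\tag{8}$$

**Step 4: evaluating $\varphi_i$.** Take $L=L_{k_i}$ and $F=F_{k_i}$. Let $Z$ be the square matrix formed by the rows $L$ of $A_{X_i}$, followed by the last $k_i$ rows of the identity. Then $\det Z=1$ and $Z\Psi_i=\binom0{\mathrm{Id}}$. So $\Phi_i$ consists of the last $k_i$ columns of $(ZY_i)^{-1}$. Jacobi's complementary minor identity gives
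$$\varphi_i=\frac{\Delta_{L,F}(A_{X_i}Y_i)}{\det Y_i}.$$

Apply Cauchy–Binet, Theorem 3 and (6) to the numerator, noting that $(-1)^{n-k_i-1}\theta_i=t_i$. Apply Lemma 4 to the denominator. We have
$$t_j+(-1)^{n-k_j}\theta_i=(-1)^{n-k_j}(\theta_i-\theta_j),\qquad (k_j-k_i)_+-k_j=-k_{ij}.$$
Therefore
$$\varphi_i=\sigma_i\prod_{j>i}\big((-1)^{n-k_j}(\theta_i-\theta_j)\big)^{-k_{ij}}.\tag{9}$$

Equations (7)–(9) give $s_\kappa(G)=\pm\prod_i\sigma_i$. To find the sign, use $|\kappa|=\sum_{i<j}k_{ij}(n-\max(k_i,k_j))$. A pair $i<j$ contributes $2k_i(n-k_j)$ to the exponent of $-1$ if $k_i\le k_j$, and $k_j(2n-k_j-1)$ if $k_i>k_j$. Both numbers are even, which proves (1). ∎

*Example.* Take $n=3$, heights $(1,2,1)$, and all weights equal to $1$. Then $\kappa=(3,1)$, and $(e_0,\dots,e_4)=(1,3,4,3,1)$ for every upper index. The determinant $s_\kappa(G)$ equals $12$, while $\sigma_1=6$ and $\sigma_2=2$.

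## 6. Tropicalization and the end of the proof of Theorem 1

Work over $\mathbb K=\mathbb R((\epsilon))$ with its valuation $v$. An element is *positive* if its lowest coefficient is positive. For positive elements, $v(x+y)=\min(v(x),v(y))$. So the valuation of a subtraction-free expression in positive elements is given by its tropicalization.

An array $X$ *lies over* $b\in B^{k,s}$ if its entries are positive and $v(X_{a,r})=x_{a,r}(b)$. A *lift* of $b$ is a balanced array lying over $b$. For any real $\gamma>0$ there is a lift with $t=\gamma\epsilon^s$: take $X_{a,r}=\epsilon^{x_{a,r}(b)}$ and then multiply each $X_{a,a}$ by $\gamma$.

The next lemma says that $W$ is a decoration in the sense of Berenstein and Kazhdan [BK].

**Lemma 5.** *A positive balanced array $X$ with $v(t)=s$ lifts an element of $B^{k,s}$ if and only if $v(W(g_X))\ge0$.*

*Proof.* Put $x_{a,r}=v(X_{a,r})$. These numbers come from a tableau exactly when they are nonnegative and all $v(\omega_{a,i})\ge0$. The latter inequalities express column strictness.

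By (4), $v(W(g_X))\ge0$ is equivalent to all these conditions except $x_{a,a}\ge0$ for $a<k$ and $x_{a,a+\ell}\ge0$ for $a>1$. The missing ones follow from the others, since
$$v(\omega_{a,0})=x_{a,a}-x_{a+1,a+1},\qquad v(\omega_{a,\ell-1})=x_{a+1,a+1+\ell}-x_{a,a+\ell}.\qquad∎$$

Next we need the standard network parametrization of the positive Grassmannian.

**Lemma 6.** *If $X$ is positive, every coordinate of $\rho(X)$ is positive. Conversely, let $V\subset\mathbb K^n$ be an $\ell$-dimensional space with positive Plücker coordinates, and let $t$ be positive. Then $V$ is the row space of $(A_X)_{L,*}$ for some positive balanced $X$ with row product $t$.*

*Proof.* A family $L\to J$ exists for every $J$: let each path make all its steps as early as possible. This proves the first assertion.

For $1\le a\le k$ and $0\le i<\ell$, let $J_{a,i}=[1,i]\cup[a+i+1,a+\ell]$. We claim that there is only one family $L\to J_{a,i}$. Once the path from source $n$ misses a step, it can never step again. It must therefore step in layers $k,\dots,a+1$, which forces all the other paths to do so too. After that, the first $i$ paths must always step, and the others never. Hence
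$$\rho(X)_{J_{a,i}}=\prod_{a'\le a}\ \prod_{r>a+i}X_{a',r}.$$

Normalize the Plücker coordinate of $V$ at $F$ to be $1$. Taking $a$ increasing and then $i$ decreasing, solve for positive $X_{a,a+i+1}$ so that the coordinates at all $J_{a,i}$ agree with those of $V$. Then choose each $X_{a,a}$ to make the row product $t$.

These coordinates determine the subspace. Indeed, write it as the row space of $(\mathrm{Id}_\ell\,|\,Z)$. Up to sign, the coordinate at $J_{a,i}$ is the largest contiguous minor of $Z$ with upper right corner $(i+1,a)$. The cofactor of that corner is, up to sign, another such minor or $1$, so it is nonzero. The entries of $Z$ are therefore determined inductively. ∎

We use Greene's theorem [Gr] in its lattice path form (see [NY]).

> **(G)** Let a word be a concatenation of $N$ weakly increasing words in $[1,j]$. To each of them attach a $j\times j$ lower bidiagonal matrix, with subdiagonal entries $1$ and positive diagonal entries whose valuations are the letter multiplicities. Let $\hat A$ be the product of these matrices in order, and let $0\le h<j$. Then the number of cells below row $h$ in the insertion tableau is the least valuation of a $(j-h)$-minor of $\hat A$. If $h\le N$, this least valuation is attained by $\Delta_{[h+1,j],[1,j-h]}(\hat A)$.

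To match this with the usual formulation, take a family of $j-h$ paths for $\hat A$. The marked edges that it does not use form $h$ disjoint monotone paths in the $N\times j$ array of multiplicities. The valuation of its weight is the number of letters missed by those $h$ paths. If $h>N$, both quantities in (G) are zero.

The matrices $M_a$ lack some subdiagonal entries, so (G) does not apply to them directly. The next lemma deals with this.

**Lemma 7.** *Let $X$ and $Y$ lie over $b\in B^{k,s}$ and $c\in B^{k',s'}$. Then the matrix $A_XA_Y$ determines $b\cdot c$. For $h=\max(k,k')$,*
$$v\big(\Delta_{L_h,F_h}(A_XA_Y)\big)=H(b\otimes c).$$

*Proof.* Write $y_r(u)=1+uE_{r+1,r}$. In this proof the parameter $u$ is always positive with $v(u)\ge0$. We first show that for $a<k$,
$$y_a(u)A_X=A_{X'}\,y_{a+\ell}(u'),\tag{10}$$
where $X'$ also lies over $b$ and $u'$ is another such parameter.

Put $\xi_i=X_{a+1,a+1+i}$ and $\eta_i=X_{a,a+i}$. On the indices $[a,a+\ell+1]$, the matrix $M_{a+1}M_a$ has three nonzero diagonals:
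$$(\eta_0,\ \xi_0\eta_1,\dots,\xi_{\ell-1}\eta_\ell,\ \xi_\ell),\qquad(\xi_0,\ \xi_1+\eta_1,\dots,\xi_{\ell-1}+\eta_{\ell-1},\ \eta_\ell),\qquad(1,\dots,1).$$
Set $\delta_0=u\eta_0$, $\eta'_0=\eta_0$ and $\xi'_\ell=\xi_\ell$. For $0\le i<\ell$, set
$$\xi'_i=\xi_i+\delta_i,\qquad\delta_{i+1}=\frac{\eta_{i+1}\delta_i}{\xi'_i},\qquad\eta'_{i+1}=\frac{\eta_{i+1}\xi_i}{\xi'_i}=\eta_{i+1}-\delta_{i+1}.$$
Finally let $u'=\delta_\ell/\xi_\ell$. Comparing diagonals gives
$$y_a(u)M_{a+1}M_a=M'_{a+1}M'_a\,y_{a+\ell}(u').$$
By induction on $i$ and column strictness,
$$v(\delta_i/\xi_i)=v(u)+\sum_{j\le i}v(\eta_j/\xi_j)\ge0\qquad(0\le i\le\ell).$$
So the new entries are positive with unchanged valuations, and $v(u')\ge0$. The matrix $y_a(u)$ commutes with $M_{a'}$ for $a'>a+1$, and $y_{a+\ell}(u')$ commutes with $M_{a'}$ for $a'<a$. This proves (10).

Let $\hat M_a$ be $M_a$ with all subdiagonal entries set to $1$, and let $\hat A_X=\hat M_k\cdots\hat M_1$. Then
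$$\hat M_a=y_1(1)\cdots y_{a-1}(1)\;M_a\;y_{a+\ell}(1)\cdots y_{n-1}(1).$$
Commuting factors with disjoint supports gives $\hat A_X=UA_XV$. Here $U$ is a product of matrices $y_r(1)$ with $r<k$, and $V$ is a product of matrices $y_r(1)$ with $r>\ell$.

By (10) we can move all of $U$ to the right. By the mirror image of (10) we can instead move all of $V$ to the left. Doing the latter for $X$ and the former for $Y$ gives
$$\hat A_X\hat A_Y=U'A_{X'}A_{Y'}V'.$$
Here $X'$ and $Y'$ lie over $b$ and $c$. The matrix $U'$ is a product of matrices $y_r(u)$ with $r<k$, and $V'$ is a product of matrices $y_r(u)$ with $r>n-k'$. By LGV, corresponding minors of $A_{X'}A_{Y'}$ and $A_XA_Y$ have equal valuations.

All these matrices are lower triangular, so taking the upper left $j\times j$ block respects products. The blocks of $U'$ and $V'$ lie in $GL_j(\mathbb R[[\epsilon]])$, so they do not change the least valuation of the minors of a given size. By (G), the upper left $j\times j$ block of $A_XA_Y$ therefore determines the shape formed by the letters at most $j$ in $b\cdot c$. This proves the first claim.

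For the second, multiplication by $U'$ changes only rows outside $L_h$, and multiplication by $V'$ changes only columns outside $F_h$. Now apply the last sentence of (G). ∎

The refactorization in the following proof is Frieden's geometric $R$-matrix [F1]. What we need from it is the linear recursion (11), including its scalar.

**Proposition 8.** *Let $X$ and $Y$ be lifts of $b\in B^{k,s}$ and $c\in B^{k',s'}$ with $t_X\ne t_Y$. Let $R(b\otimes c)=c'\otimes b'$. Then there is a lift $X'$ of $b'$ with $t_{X'}=t_X$ such that*
$$\rho(X)\,T^k_Y(t_X)=\mathcal H\,\rho(X'),\qquad v(\mathcal H)=H(b\otimes c).\tag{11}$$

*Proof.* Put $G=g_Xg_Y$. Since $\theta_X\ne\theta_Y$, the matrix $g_Y(\theta_X)$ is invertible. So the row space $V$ of $G(\theta_X)$ has dimension $\ell=n-k$. By Theorem 3, its Plücker vector is proportional to $\rho(X)T^k_Y(t_X)$.

The entries of $T_Y^k(t_X)$ are positive or zero. Its diagonal entries are positive, as the $0$-exchange pairs show. Hence $V$ has positive Plücker coordinates. By Lemma 6 there is a positive balanced $X'$ with $t_{X'}=t_X$ such that $g_{X'}(\theta_X)$ has row space $V$.

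The first equation in (11) now holds for some scalar $\mathcal H$. Its $F_k$-coordinate shows that $\mathcal H$ is $\sigma_1$ for the pair $(X,Y)$. By (1), (3) and Lemma 7, $v(\mathcal H)=H(b\otimes c)$.

It remains to show that $X'$ lifts $b'$. By mirror symmetry there is a positive balanced $Y'$ of height $k'$, with $t_{Y'}=t_Y$, such that $g_{Y'}(\theta_Y)$ and $G(\theta_Y)$ have the same column space. This space also has nonzero Plücker coordinates. We claim that
$$G=g_{Y'}g_{X'}.\tag{12}$$

Since $g_{X'}$ is monic, repeatedly cancelling the outermost diagonal of the unfolding gives $G=G'g_{X'}+E$. Here $G'$ is monic of order $k'$ and $E$ has order at most $k-1$. Each row of $E(\theta_X)$ lies in $V$ and has at least $\ell$ zero coordinates. All Plücker coordinates of $V$ are nonzero, so $E(\theta_X)=0$. Each entry of $E$ is a scalar times a power of $z$, so $E=0$.

Now $g_{X'}(\theta_Y)$ is invertible, so $G'(\theta_Y)$ has the same column space as $G(\theta_Y)$. The difference $G'-g_{Y'}$ has order at most $k'-1$. The same argument, applied to its columns at $z=\theta_Y$, shows that it vanishes. This proves (12).

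Consequently
$$W(g_{Y'})+W(g_{X'})=W(g_X)+W(g_Y).$$
All four terms are positive, and the right side has nonnegative valuation. By Lemma 5, $Y'$ and $X'$ lift tableaux $c''\in B^{k',s'}$ and $b''\in B^{k,s}$. Setting $z=0$ in (12) and applying Lemma 7 gives $c''\cdot b''=b\cdot c$. Hence $b''=b'$. ∎

**End of the proof of Theorem 1.** Choose lifts $X_i$ of the $b_i$ with pairwise distinct $t_i$. By (6), $\sigma_i$ is the $F_{k_i}$-coordinate of
$$\rho(X_i)\,T^{k_i}_{X_{i+1}}(t_i)\cdots T^{k_i}_{X_m}(t_i).$$
Apply Proposition 8 successively for $j=i+1,\dots,m$. The $F_{k_i}$-coordinate of the final vector $\rho$ is $1$, so
$$v(\sigma_i)=\sum_{j>i}H\big(b_i^{(j)}\otimes b_j\big).\tag{13}$$
Summing over $i$ and using (1) gives $v(s_\kappa(G))=D(b)$. The definition of $\sigma_i$ is subtraction-free, so $v(\sigma_i)$ is also the $i$-th minimum in (2). ∎

## 7. Proof of Theorem 2

Let $u^{h,q}\in B^{h,q}$ be the tableau whose row $a$ contains only the letter $a$. We use the following theorem of Sakamoto [Sa], as recalled in [LPS, §3] and rewritten in our order of tensor factors.

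> **(S)** In $b_1\otimes\cdots\otimes b_m\otimes u^{h,q}$, move the last factor to the far left using $R$. The sum of the local energies of the $m$ pairs to which $R$ is applied equals $\sum_d\min(q,\nu_d^{(h)})$.

### Part (a)

Choose lifts $X_1,\dots,X_m,U$ of $b_1,\dots,b_m,u^{h,q}$ with distinct row products. By (S), (6) and the mirror image of (13),
$$\sum_d\min(q,\nu^{(h)}_d)=v\Big(\sum_I\big(T^h_{X_1}(t_U)\cdots T^h_{X_m}(t_U)\big)_{L_h,I}\;\Delta_{I,F_h}(A_U)\Big).$$
The minors $\Delta_{I,F_h}(A_U)$ are positive, by the mirror image of Lemma 6.

In the network of $U$, the edges $(a,a)$ have valuation $q$ and all other edges have valuation $0$. No step edge meets wire $a$ before the head of $(a,a)$. So a family uses $(a,a)$ exactly when $a$ is one of its sources. Thus $v(\Delta_{I,F_h}(A_U))=q\,|I\cap[1,h]|$, and (a) follows. ∎

### Part (b)

Put $p=n-h$.

**Step 1: particles on a circle.** For height one, $g_X=M_1+zE_{1,n}$. In a $p\times p$ minor, a term that uses the entry $z$ has sign $(-1)^{p-1}$, and every other term has positive sign. By Theorem 3, $T^h_X(u)$ is therefore the transfer matrix for $p$ particles at distinct sites of $\mathbb Z/n$, with the following moves. Each particle either stays at its site $r$, with weight $X_{1,r}$, or steps to $r-1$. The step from $1$ to $n$ has weight $u$, and the other steps have weight $1$.

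Lift the particles periodically to $\mathbb Z$, starting from $L_h$. A *motion* is a collection of integers $y_c(i)$, for $c\in\mathbb Z$ and $0\le i\le m$, such that
$$y_c(0)=n+1-c-h\Big\lfloor\frac{c-1}p\Big\rfloor,\qquad y_{c+p}(i)=y_c(i)-n,$$
$$y_c(i)>y_{c+1}(i),\qquad y_c(i-1)-y_c(i)\in\{0,1\}.$$
A stay at site $r$ at time $i$ costs the number of letters congruent to $r$ modulo $n$ in $b_i$. The *cost* of the motion is the total cost of the stays of particles $1,\dots,p$.

Let
$$\delta(y)=\#\{c\le p:\ y_c(m)\le h\}.$$
Among the particles counted here, those ending at sites at most $0$ correspond to the steps from $1$ to $n$ on the circle. The rest correspond to the elements of $I_m\cap[1,h]$. So (a) becomes
$$\sum_d\min(q,\nu^{(h)}_d)=\min_y\{\operatorname{cost}(y)+q\,\delta(y)\}.\tag{14}$$

**Step 2: cylindric tableaux.** For $1\le c\le p$, list in column $c$ the times at which particle $c$ stays, in increasing order. Let $N_c(i)$ be the number of entries at most $i$ in this column. The inequalities $y_c(i)>y_{c+1}(i)$ say precisely that
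$$N_1(i)\ge\dots\ge N_p(i)\ge N_1(i)-h\qquad\text{for all }i.$$
So motions correspond bijectively to $h$-cylindric tableaux.

If the $a$-th stay of particle $c$ occurs at time $i$, it occurs at site $n+1-c-i+a$. Its cost is therefore $x_i^{(a-c)}$.

Next, $\delta(y)\le d$ if and only if $y_{p-d}(m)\ge h+1$. The sites $y_1(0),\dots,y_p(0)$ are consecutive and end at $h+1$. By strict monotonicity and periodicity, the condition is thus equivalent to $y_c(m)\ge y_{c+d}(0)$ for all $c$. Since $N_c(m)=m-y_c(0)+y_c(m)$, this says that the shape of the tableau contains $\lambda(h,d)$.

Restricting such a tableau to $\lambda(h,d)$ gives an $h$-cylindric tableau of no greater cost. Hence
$$\Theta_d=\min\{\operatorname{cost}(y):\delta(y)\le d\},$$
and (14) becomes
$$\sum_d\min(q,\nu_d^{(h)})=\min_{d\ge0}(\Theta_d+qd).\tag{15}$$

**Step 3: convexity.** We use the midpoint rounding argument familiar from discrete convexity. Encode a motion by its height function
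$$\eta_i(r)=p-\max\{c:y_c(i)>r\}.$$
Then $\eta_0$ is fixed, $\eta_i(r+n)=\eta_i(r)+p$, and $\eta_m(h)=\delta(y)$. The three differences
$$\eta_i(r)-\eta_i(r-1),\qquad\eta_i(r)-\eta_{i-1}(r),\qquad\eta_{i-1}(r)-\eta_i(r-1)$$
are the indicators of a particle at $r$, a step from $r+1$ to $r$, and a stay at $r$, respectively. Conversely, any integer function with this initial value and periodicity, and with these differences in $\{0,1\}$, comes from a motion. The cost is a linear function of $\eta$.

For $d\ge1$, let $\eta$ and $\eta'$ attain $\Theta_{d-1}$ and $\Theta_{d+1}$. Both
$$\Big\lfloor\frac{\eta+\eta'}2\Big\rfloor\qquad\text{and}\qquad\Big\lceil\frac{\eta+\eta'}2\Big\rceil$$
satisfy all the conditions above, and both have $\delta\le d$. Their sum is $\eta+\eta'$. Therefore
$$2\Theta_d\le\Theta_{d-1}+\Theta_{d+1}.$$

The sequence $\Theta_d$ is also weakly decreasing, and it vanishes for $d\ge m$. So the numbers $\pi_d=\Theta_{d-1}-\Theta_d$ form a partition, and
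$$\min_{d\ge0}(\Theta_d+qd)=\sum_d\min(q,\pi_d).$$
By (15), $\pi$ and $\nu^{(h)}$ have the same number of cells in their first $q$ columns for every $q\ge1$. Hence $\pi=\nu^{(h)}$. ∎

## References

[BK] A. Berenstein and D. Kazhdan, *Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases*, Contemp. Math. 433 (2007).

[BFPS] B. Brubaker, G. Frieden, P. Pylyavskyy and T. Scrimshaw, *Crystal invariant theory II: pseudo-energies*, arXiv:2205.12681.

[F1] G. Frieden, *The geometric R-matrix for affine crystals of type A*, arXiv:1710.07243.

[F2] G. Frieden, *A ratio of alternants formula for loop Schur functions*, arXiv:1504.03782.

[Gr] C. Greene, *An extension of Schensted's theorem*, Adv. Math. 14 (1974).

[LP] T. Lam and P. Pylyavskyy, *Intrinsic energy is a loop Schur function*, arXiv:1003.3948.

[LPS] T. Lam, P. Pylyavskyy and R. Sakamoto, *Rigged configurations and cylindric loop Schur functions*, Ann. Inst. Henri Poincaré D 5 (2018), 513–555; arXiv:1410.4455.

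[NY] M. Noumi and Y. Yamada, *Tropical Robinson–Schensted–Knuth correspondence and birational Weyl group actions*, Adv. Stud. Pure Math. 40 (2004).

[RS] B. Rhoades and M. Skandera, *Temperley–Lieb immanants*, Ann. Comb. 9 (2005).

[Sa] R. Sakamoto, *Kirillov–Schilling–Shimozono bijection as energy functions of crystals*, arXiv:0711.4185.

[Sc] T. Scrimshaw, *Rigged configurations as tropicalizations of loop Schur functions*, arXiv:1607.03232.

[Sh] M. Shimozono, *Affine type A crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties*, J. Algebraic Combin. 15 (2002), 151–187.

[SW] A. Schilling and S. O. Warnaar, *Inhomogeneous lattice paths, generalized Kostka polynomials and $A_{n-1}$ supernomials*, Comm. Math. Phys. 202 (1999).
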